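\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\gl}{\mathrm{GL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\unit}{unit}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Unit shapes of $D_p$-number fields from the real place}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harron, Holmes and Vemulapalli proved that the unit shapes of dihedral fields of prime degree $p$ with one real place lie on finitely many explicit translates of periodic torus orbits. We give a short proof that uses nothing deeper than Dirichlet's unit theorem. In particular, it does not need Moser's description of the units of the Galois closure. The point is that each coordinate of the logarithmic embedding is the logarithm at the real place, composed with the action of a real cyclotomic integer. The torus orbit can then be read off from one matrix factorization.
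\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a prime $p\geq 5$. A \emph{$D_p$-extension} is a number field of degree $p$ whose Galois closure has dihedral Galois group of order $2p$. Harron, Holmes and Vemulapalli \cite{HHV} discovered that if such a field has only one real embedding, then the shape of its unit lattice is confined to a finite union of torus orbits depending only on $p$. This paper is concerned with the following question.

\begin{center}
\emph{How much must one know about the units in order to see these orbits?}
\end{center}

It turns out that it is enough to know their rank and the identity $z\bar z=|z|^2$. The main theorem of \cite{HHV} is restated below as Theorem~\ref{main}, and its complete proof consists of Sections~\ref{sec:pre} and~\ref{sec:main}.

\subsection{Motivation}
The proof in \cite{HHV} has two substantial parts. The first identifies the unit lattice with an ideal of $\ZZ[\zeta_p+\zeta_p^{-1}]$. It relies on two results of Moser \cite[Propositions III.1 and I.2]{Moser}: a determination of the $\ZZ[D_p]$-module of units modulo torsion of the Galois closure, and a descent from that module to the degree $p$ field. The second part finds the position of this ideal in Euclidean space. It makes the trace-zero hyperplane into a module, describes the copies of a given ideal inside it, and verifies in three cases that an explicit linear map is equivariant.

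We replace the first part by a direct action on the positive units of the field itself, so there is no torsion to divide out and nothing to descend. The formula defining this action is also the formula for the complex coordinates of the logarithmic embedding. This makes the second part unnecessary: all that remains is to write one additive function as a linear combination of field embeddings.

\subsection{Setup}
Put $r=(p-1)/2$. Let $K$ be a $D_p$-extension with a unique real embedding $\iota_0$, and let $\iota_1,\dots,\iota_r$ represent its conjugate pairs of complex embeddings. Write $E_K$ for $\cO_K^\times$ modulo torsion. By Dirichlet's unit theorem \cite[\S I.7]{Neukirch}, the map
\[
 \Log(u)=\bigl(\log|\iota_0(u)|,\ 2\log|\iota_1(u)|,\ \dots,\ 2\log|\iota_r(u)|\bigr)
\]
identifies $E_K$ with a lattice of rank $r$ in the hyperplane of $\RR^{r+1}$ where the coordinates sum to zero. The similarity class of this lattice is the \emph{unit shape} of $K$. It does not depend on the order of the embeddings.

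We record shapes by Gram matrices, writing basis vectors as rows. Let $\cG_r$ be the set of positive definite symmetric real $r\times r$ matrices modulo positive scalars, with the action $M\cdot X=MXM^T$ of $\gl_r(\RR)$. The space of shapes is $\cS_r=\gl_r(\ZZ)\backslash\cG_r$.

Let $\zeta=e^{2\pi i/p}$ and $\QQ^+=\QQ(\zeta+\zeta^{-1})$, and set
\[
 \eta_0=1,\qquad \eta_k=\zeta^k+\zeta^{-k}\quad(1\leq k\leq r),\qquad\text{so that}\qquad \eta_0+\eta_1+\dots+\eta_r=0 .
\]
The field $\QQ^+$ is totally real of degree $r$, and its embeddings $j_1,\dots,j_r$ are given by $j_i(\eta_1)=\eta_i$. Its ring of integers $A^+$ has the $\ZZ$-basis $B=[\eta_0,\dots,\eta_{r-1}]$.

\subsection{Statement of results}
Both theorems below are due to Harron, Holmes and Vemulapalli. Our contribution is the proof.

\subsubsection{The quintic case}
A point $z=x+iy$ of the upper half plane stands for the shape of the lattice $\ZZ+\ZZ z$.

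\begin{theorem}[{\cite[Theorem 1.1]{HHV}}]\label{quintic}
The unit shape of a $D_5$-extension with a unique real embedding is represented by a point of the circle
\[
 \Bigl(x+\frac12\Bigr)^2+\Bigl(y-\frac1{2\sqrt3}\Bigr)^2=\frac43
\]
on the arc in the upper half plane joining $\frac{1+i\sqrt3}{2}$ to $-\frac12+i\frac5{2\sqrt3}$.
\end{theorem}

\subsubsection{All primes $p$}
Let $G=(\Tr(\eta_m\eta_k))_{0\leq m,k<r}$, where $\Tr$ is the trace from $\QQ^+$ to $\QQ$. Append a last column to $G$ so that every row sums to zero, and call the result $\widetilde G$. Let $\cT\subset\gl_r(\RR)$ be the group of invertible diagonal matrices, and define
\[
 G_{\unit}=\widetilde G\widetilde G^T,\qquad P=\bigl(j_i(\eta_m)\bigr)_{0\leq m<r,\ 1\leq i\leq r},\qquad \cT_p=P\cT P^{-1},
\]
where $m$ indexes the rows of $P$. In each class of $\Cl(\QQ^+)$, choose a fractional ideal $\fa$ and a $\ZZ$-basis $B_\fa=[v_1,\dots,v_r]$ of it. Define $M_\fa\in\gl_r(\QQ)$ by $M_\fa B^T=B_\fa^T$, and put
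\[
 \cO_{[\fa]}=(M_\fa\cT_p)\cdot G_{\unit}\subseteq\cG_r .
\]
Write $[\cO_{[\fa]}]$ for the image of this set in $\cS_r$.

We call a torus $\cT'=h\cT h^{-1}$, and each of its orbits in $\cG_r$, \emph{periodic} if $\cT'/\RR^\times(\cT'\cap\gl_r(\ZZ))$ is compact. This is the usual condition that $h\cT$ be a compact orbit in the space of lattices $\gl_r(\ZZ)\backslash\gl_r(\RR)/\RR^\times$.

\begin{theorem}[{\cite[Theorem 1.3]{HHV}}]\label{main}
With this notation, the following hold.
\begin{enumerate}
 \item Each $\cO_{[\fa]}$ is a translate of a periodic torus orbit in $\cG_r$, and $[\cO_{[\fa]}]$ depends only on the class $[\fa]$, not on $\fa$ or $B_\fa$.
 \item If $K$ is a $D_p$-extension with a unique real embedding, then its unit shape belongs to $[\cO_{[\fa]}]$ for some $[\fa]\in\Cl(\QQ^+)$.
\end{enumerate}
\end{theorem}

The word ``translate'' may refer to the left action on $\cG_r$ or to the right action on the space of lattices. We prove (1) in both senses.

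\subsection{Overview of previous work}
We know of no earlier proof of Theorem~\ref{main} other than the original one. The sources of our argument, and some neighboring results, are as follows.

\begin{itemize}
 \item The closest work is that of Harron, Holmes and Vemulapalli \cite{HHV}. The idea of letting $\sigma+\sigma^{-1}$ act on $E_K$, for $\sigma\in D_p$ of order $p$, and of identifying $E_K$ with an ideal of $A^+$ is theirs, building on Moser \cite{Moser}. We keep this idea and prove the identification directly.

 \item Three devices that we use are classical. Viewing a module killed by $1+\sigma+\dots+\sigma^{p-1}$ as a $\ZZ[\zeta]$-module is the first step in the Diederichsen--Reiner theory \cite{Reiner}. Recognizing an ideal by its rank underlies the correspondence of Latimer and MacDuffee \cite{LM}. The passage from ideal classes of totally real fields to compact torus orbits is described, for example, by Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV}. We prove the little that we need of each.

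 \item Cruz, Holmes, Jalalvand, Nunez Lon-Wo, Scheidler and Tran \cite{Rank2} locate the unit shapes of many other families of unit rank $2$ and survey the subject. They also remark that the arguments of \cite{HHV} apply to imaginary Galois $D_p$-fields.

 \item Dang, Gargava and Li \cite{DGL} prove that the unit shapes of totally real cubic orders are dense in $\cS_2$, in contrast with Theorem~\ref{quintic}.
\end{itemize}

\section{Preliminaries}\label{sec:pre}

The following proposition contains everything we use about $K$.

\begin{proposition}\label{key}
Let $K$ be a $D_p$-extension with a unique real embedding. For one of the chosen ideals $\fa$ there is an additive map $\ell\colon\fa\to\RR$ such that, with the embeddings of $K$ suitably ordered,
\[
 \Log(E_K)=\bigl\{\bigl(\ell(\alpha\eta_0),\ \ell(\alpha\eta_1),\ \dots,\ \ell(\alpha\eta_r)\bigr):\alpha\in\fa\bigr\}.
\]
\end{proposition}

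\begin{proof}
Regard $K$ as a subfield of $\RR$, and identify $E_K$ with the group of positive units of $K$. Let $L\subset\CC$ be the Galois closure of $K$, and let $\sigma$ be an automorphism of $L$ of order $p$. As $L\not\subset\RR$ and $[L:K]=2$, we have $K=L\cap\RR$. The embeddings of $K$ are the restrictions of the $\sigma^k$ with $|k|\leq r$. Complex conjugation inverts $\sigma$, as every involution in $D_p$ does, so
\begin{equation}\label{conj}
 \sigma^k(u)\,\sigma^{-k}(u)=|\sigma^k(u)|^2\qquad(u\in K).
\end{equation}

The group $U=\{x\in\cO_L^\times:\prod_{|k|\leq r}\sigma^k(x)=1\}$ is stable under $\sigma$ and is killed by $1+\sigma+\dots+\sigma^{p-1}$. It is therefore a module over $\ZZ[\zeta]=\ZZ[X]/(1+X+\dots+X^{p-1})$, with $\zeta$ acting as $\sigma$. We write this action exponentially. The norm of $u\in E_K$ is $\pm1$, and it is positive by \eqref{conj}, so $E_K\subseteq U$. Now \eqref{conj} reads
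\[
 u^{\eta_k}=|\sigma^k(u)|^2\qquad(u\in E_K,\ 1\leq k\leq r).
\]
This has two consequences. First, $u^{\eta_k}$ is a positive unit of $L\cap\RR=K$, so $E_K$ is an $A^+$-module. Second, taking $\iota_k=\sigma^k|_K$, we have
\begin{equation}\label{log}
 \Log(u)=\bigl(\log u^{\eta_0},\ \log u^{\eta_1},\ \dots,\ \log u^{\eta_r}\bigr).
\end{equation}

Since $E_K\cong\ZZ^r$ and $[\QQ^+:\QQ]=r$, the module $E_K$ embeds in the one-dimensional $\QQ^+$-vector space $E_K\otimes\QQ$. So it is isomorphic to a fractional ideal, and hence to the chosen representative $\fa$ of the class of that ideal. Let $e\colon\fa\to E_K$ be an isomorphism of $A^+$-modules, and put $\ell(\alpha)=\log e(\alpha)$. As $e(\alpha)^{\eta_k}=e(\alpha\eta_k)$, the proposition follows from \eqref{log}.
\end{proof}

\section{Proof of Theorem \ref{quintic}}\label{sec:quintic}

This section is not used in the proof of Theorem~\ref{main}. We follow the coordinates of \cite[\S3]{HHV}, and include the reduction to the stated arc.

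Let $p=5$ and $\eta=\eta_1$, so that $\eta^2=1-\eta$. The field $\QQ^+=\QQ(\sqrt5)$ has class number one, so we may take $\fa=A^+$ in Proposition~\ref{key}. With $a=\ell(1)$ and $b=\ell(\eta)$, the unit lattice has the basis
\[
 w_0=(a,\ b,\ -a-b),\qquad w_1=(b,\ a-b,\ -a).
\]
Its covolume is $\sqrt3\,|N|$, where $N=a^2-ab-b^2$. In particular $N\neq0$.

Because $\eta$ is a unit, replacing $\ell(\alpha)$ by $\ell(\eta\alpha)$ does not change the lattice. It replaces $(a,b)$ by $(b,a-b)$ and $N$ by $-N$. We may thus assume $N<0$, so that $b\neq0$ and $s=a/b$ lies in the interval $I=\{s:s^2-s-1<0\}$. Making the replacement twice sends $s$ to $(s-1)/(2-s)$. This is an increasing homeomorphism of $I$ without fixed points, and it takes $1$ to $0$. Each of its orbits therefore meets $[0,1]$, and we may assume $0\leq s\leq1$.

Put $q=s^2-s+1$. The basis $(-w_1,w_0)$ corresponds to the point $z=x+iy$ with
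\[
 x=-\frac{w_0\cdot w_1}{|w_1|^2}=-\frac12+\frac{1-2s}{q},\qquad
 y=\frac{\sqrt3\,|N|}{|w_1|^2}=\frac1{2\sqrt3}+\frac{3-2q}{\sqrt3\,q}.
\]
This point lies on the required circle because $(1-2s)^2=4q-3$. Changing $s$ to $1-s$ changes $z$ to $-1-\bar z$, which represents the same shape, so we may assume $0\leq s\leq\frac12$. On this interval $x\geq-\frac12$, while $q$ decreases from $1$ to $\frac34$ and $y$ increases from $\frac{\sqrt3}{2}$ to $\frac5{2\sqrt3}$. Hence $z$ lies on the stated arc. \qed

\section{Proof of Theorem \ref{main}}\label{sec:main}

We first rewrite the orbits, and then prove parts (2) and (1) in turn.

\subsection{Step (1): rewriting the orbits}
Let $P_\fa=M_\fa P$. Its $(m,i)$ entry is $j_i(v_m)$, and it is invertible because the discriminant of a basis of $\QQ^+$ is nonzero. Let $Q$ be the $r\times(r+1)$ matrix with $(i,k)$ entry $j_i(\eta_k)$, where $0\leq k\leq r$. The $(m,k)$ entry of $PQ$ is $\Tr(\eta_m\eta_k)$, and the rows of $PQ$ sum to zero because $\sum_k\eta_k=0$. Thus $\widetilde G=PQ$. It follows that $M_\fa(PtP^{-1})\widetilde G=P_\fa tQ$ for $t\in\cT$, that is,
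\begin{equation}\label{orbit}
 \cO_{[\fa]}=\bigl\{(P_\fa tQ)(P_\fa tQ)^T:t\in\cT\bigr\}.
\end{equation}

\subsection{Step (2): the unit shape lies on an orbit}
Take $\fa$ and $\ell$ from Proposition~\ref{key}. Since $P_\fa$ is invertible, there are real numbers $t_1,\dots,t_r$ such that $\ell=\sum_i t_i\,j_i$ on the basis $B_\fa$, and hence on all of $\fa$. The lattice $\Log(E_K)$ is generated by the $r$ rows of the matrix with $(m,k)$ entry
\[
 \ell(v_m\eta_k)=\sum_{i=1}^r j_i(v_m)\,t_i\,j_i(\eta_k).
\]
This matrix is $P_\fa tQ$, where $t=\diag(t_1,\dots,t_r)$. The lattice spans a space of dimension $r$, so the rows form a basis and $t$ is invertible. By \eqref{orbit}, the Gram matrix of this basis lies in $\cO_{[\fa]}$. This proves part (2).

\subsection{Step (3): independence of choices and periodicity}
For nonzero $c\in\QQ^+$, put $d(c)=\diag(j_1(c),\dots,j_r(c))\in\cT$. Every basis of $c\fa$ is obtained from $cB_\fa$ by some $\gamma\in\gl_r(\ZZ)$. So a change of representative and basis replaces $P_\fa$ by $\gamma P_\fa d(c)$. By \eqref{orbit} it replaces $\cO_{[\fa]}$ by $\gamma\cdot\cO_{[\fa]}$, which has the same image in $\cS_r$.

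If $c$ is a unit of $A^+$, then $cB_\fa$ is another basis of $\fa$, so $P_\fa d(c)P_\fa^{-1}\in\gl_r(\ZZ)$. Dirichlet's unit theorem for the totally real field $\QQ^+$ says that $\cT/\RR^\times d\bigl((A^+)^\times\bigr)$ is compact. Hence the torus $P_\fa\cT P_\fa^{-1}$ is periodic, for every fractional ideal $\fa$ and every basis $B_\fa$.

Taking the ideal $A^+$ with its basis $B$, we see that $\cT_p$ is periodic. So $\cO_{[\fa]}$ is the translate by $M_\fa$ of the periodic orbit $\cT_p\cdot G_{\unit}$. For the other sense of ``translate'', note that $Q$ has rank $r$, and choose $g\in\gl_r(\RR)$ with $gg^T=QQ^T$. By \eqref{orbit}, $\cO_{[\fa]}$ consists of the Gram matrices of the elements of $P_\fa\cT g$, the right translate by $g$ of the compact orbit $P_\fa\cT$ in the space of lattices. This proves part (1). \qed

\end{document}
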